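\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mil}{\mathrm{Mil}}

\begin{document}
\title[Milnor fillable contact structures up to isotopy]{Isotopy classes and families of\\ Milnor fillable contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32S55, 53D10, 32S25, 57R17}
\keywords{contact structures, surface singularities, plumbing, diffeomorphism groups}

\begin{abstract}
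A contact structure on an oriented 3-manifold $M$ is \emph{Milnor fillable} if it comes from a normal surface singularity with boundary $M$. Caubel, N\'emethi and Popescu-Pampu showed that any two such structures are contactomorphic. We classify them up to \emph{isotopy}. There is one class if $M=S^3/H$ with $H\subset SU(2)$. Otherwise there are exactly two, and they differ only by the orientation of the planes. We also show that every contact structure transverse to the fibres of a negative definite plumbing is Milnor fillable. Finally, we prove that every bundle with fibre $M$ carries a fibrewise Milnor fillable structure, unless $M$ is one of the quotients $S^3/H$ above, for which this is false.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(\mathcal S,0)$ be a germ of normal complex surface, embedded in some $\C^N$. A small sphere around the origin meets $\mathcal S$ along a closed oriented 3-manifold, the \emph{boundary} of the germ. The complex lines tangent to this manifold form an oriented contact structure. By a theorem of Varchenko \cite{V80}, the resulting \emph{contact boundary} depends neither on the embedding nor on the sphere.

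\begin{definition}
Let $M$ be a closed connected oriented 3-manifold. An oriented contact structure on $M$ is \emph{Milnor fillable} if some orientation preserving diffeomorphism carries it to the contact boundary of a germ $(\mathcal S,0)$. We write $\Mil(M)$ for the space of these structures, and call $M$ Milnor fillable if $\Mil(M)\neq\emptyset$. We say that $M$ is a \emph{Du Val manifold} if it is the boundary of $\C^2/H$ for a finite, possibly trivial, subgroup $H\subset SU(2)$.
\end{definition}

The main theorem of Caubel, N\'emethi and Popescu-Pampu \cite[Theorem 1.2]{CNP06} says that the group $\Diff^+(M)$ of orientation preserving diffeomorphisms acts transitively on $\Mil(M)$. It does not count the isotopy classes, and Question 1 of that paper asks for the subgroup $\Diff_\xi(M)\subset\Diff^+(M)$ which fixes a given $\xi\in\Mil(M)$ up to isotopy.

Write $\bar\xi$ for the \emph{conjugate} of $\xi$, that is, the same plane field with the other orientation. It is again Milnor fillable, being the contact boundary of the complex conjugate germ. Our main result is that conjugation is the only ambiguity.

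\begin{theorem}\label{isotopy}
Let $\xi$ be a Milnor fillable contact structure on $M$. Every Milnor fillable contact structure on $M$ is isotopic to $\xi$ or to $\bar\xi$. These two are isotopic if and only if $M$ is a Du Val manifold.

Thus $\Diff_\xi(M)=\Diff^+(M)$ if $M$ is Du Val. Otherwise $\Diff_\xi(M)$ has index two, and it consists of the diffeomorphisms which preserve, after an isotopy, the plumbing decomposition of the minimal good resolution and the orientations of its fibres.
\end{theorem}

We strengthen this statement in two directions. The first one removes the singularity from the hypothesis. A positive contact structure on a plumbed manifold is called \emph{horizontal} if, on each closed piece of the plumbing, it is positively transverse to the oriented fibres.

\begin{theorem}\label{horizontal}
Let $\Gamma$ be a connected negative definite plumbing graph without loops. Horizontal contact structures on the plumbed manifold $M(\Gamma)$ exist, are all isotopic, and are Milnor fillable.
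\end{theorem}

By Theorem \ref{isotopy}, a contact structure on $M(\Gamma)$ is therefore Milnor fillable if and only if it is horizontal up to isotopy and conjugation.

The second direction is parametric. Let $\Cont(M,\xi)$ be the group of diffeomorphisms preserving the oriented plane field $\xi$.

\begin{theorem}\label{families}
Let $\xi$ be a Milnor fillable contact structure on $M$.

{\rm (a)} Suppose that $M$ is not Du Val. Then every bundle over a CW complex with fibre $M$ and structure group $\Diff^+(M)$ carries a continuous family of plane fields on its fibres, each of which becomes a Milnor fillable contact structure once it is oriented. If the structure group is $\Diff_\xi(M)$, the family can be oriented so that all its members are isotopic to $\xi$. Consequently
$$B\Cont(M,\xi)\longrightarrow B\Diff_\xi(M)$$
has a homotopy section, and $\pi_k\Cont(M,\xi)\to\pi_k\Diff_\xi(M)$ is a split surjection for every $k\geq0$.

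{\rm (b)} If $M$ is Du Val, some bundle over $S^4$ with fibre $M$ carries no such family.
\end{theorem}

Let us compare these statements with earlier work.

\vspace{2mm}

\noindent (i)\ For unoriented plane fields, uniqueness up to isotopy was obtained for rational homology spheres and for circle bundles in \cite{CP04} and \cite[Section 5]{CNP06}. The argument used for rational homology spheres does not extend, because in general a Milnor open book is not determined up to isotopy by its binding \cite[Remark 4.7]{CNP06}. Non-isotopic conjugate pairs appear in \cite{O06}. For Seifert manifolds over the sphere with negative definite graph, Cavallo and Matkovi\v c \cite{CM26} have recently classified all fillable structures up to isotopy. To our knowledge, the case of an arbitrary graph was open.

\noindent (ii)\ Contact structures transverse to the fibres were studied by Giroux \cite{G01} on circle bundles and by Massot \cite{M08} on Seifert manifolds; see also \cite{CM26}. Theorem \ref{horizontal} allows any number of nodes, any genera and any cycles, and it assumes no invariance under the circle actions. Negative definiteness cannot be dropped: on the 3-torus the forms $d\theta+\cos(n\theta)\,dx-\sin(n\theta)\,dy$, $n\geq1$, define horizontal structures which are pairwise non-isomorphic \cite{K97}.

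\noindent (iii)\ Theorem \ref{families} (a) would follow if the two components of $\Mil(M)$ were contractible. We do not prove that they are; see section \ref{final}.

\medskip

In section \ref{cones} we introduce contact forms \emph{directed} by a field of convex cones. Their virtue is that they form a convex set. We also prove a rigidity statement for contact structures transverse to a Reeb flow, which rests on a theorem of Etnyre and Van Horn-Morris \cite{EV11}.

In section \ref{plumbed} we use the cones spanned by the fibres of a plumbing. The forms which they direct are Milnor fillable, and Theorem \ref{horizontal} follows. Our toric model near the plumbing tori, and its recognition by means of horizontal open books, are close to those of Gay and Stipsicz \cite{GS09} and of Park and Stipsicz \cite{PS14}. Popescu-Pampu \cite{P07} proved that the plumbing is invariant under diffeomorphisms up to isotopy. Together with convexity, this gives Theorem \ref{isotopy}.

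In section \ref{invariant} we construct a subgroup of $\Diff^+(M)$ which has the weak homotopy type of the whole group and preserves, up to sign, a convex set of Milnor fillable forms. This gives Theorem \ref{families}.

\section{Cone fields and open books}\label{cones}

All contact structures are positive and oriented, and spaces of tensors and of diffeomorphisms carry the $C^\infty$ topology. By Gray's theorem, two contact structures on a closed manifold are isotopic if and only if they can be joined by a path of contact structures.

Fix a positive volume form $\mu$ on the closed 3-manifold $M$. For a 1-form $\alpha$, define the vector field $Z_\alpha$ by $\iota_{Z_\alpha}\mu=d\alpha$. Then
\begin{equation}\label{contact}
\alpha\wedge d\alpha=\alpha(Z_\alpha)\,\mu .
\end{equation}

\begin{definition}
A \emph{cone field} $C$ on $M$ is a family of non-empty convex cones $C_x\subset T_xM\setminus\{0\}$, $x\in M$. No continuity is required. A smooth 1-form $\alpha$ is \emph{directed} by $C$ if, for every $x$, it is positive on $C_x$ and $Z_\alpha(x)\in C_x$. The set of these forms, which does not depend on $\mu$, is denoted by $\V(C)$.
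\end{definition}

\begin{lemma}\label{convex}
The set $\V(C)$ is convex. Its elements are positive contact forms whose Reeb fields lie in $C$, and their kernels are all isotopic. If $\phi\in\Diff^+(M)$ satisfies $\phi_*C=\epsilon C$ with $\epsilon=\pm1$, then $\phi_*\V(C)=\epsilon\V(C)$.
\end{lemma}

\begin{proof}
Both defining conditions are convex, because $Z_\alpha$ is linear in $\alpha$. By \eqref{contact}, a directed form is a positive contact form with Reeb field $Z_\alpha/\alpha(Z_\alpha)$. Gray's theorem gives the isotopies. The last assertion follows from the definition.
\end{proof}

Recall that an open book \emph{carries} a contact structure if the latter has a contact form which is positive on the binding and whose differential is positive on the pages. This holds as soon as the Reeb field is positively tangent to the binding and positively transverse to the pages. By Giroux's theorem \cite{G02}, two contact structures on $M$ carried by the same open book are isotopic.

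If an open book with binding $L$ and page $\Sigma$ carries $\xi$, the self-linking number of $L$ with respect to $\Sigma$ is $-\chi(\Sigma)$. We need the following converse.

\begin{theorem}[{\cite[Corollary 1.2]{EV11}}]\label{EV}
Let $\xi$ be a tight contact structure on $M$ with zero Giroux torsion. Suppose that the binding of an open book with page $\Sigma$ is positively transverse to $\xi$ and has self-linking number $-\chi(\Sigma)$ with respect to $\Sigma$. Then $\xi$ is isotopic to a contact structure carried by this open book. \hfill\qed
\end{theorem}

\begin{proposition}\label{rigid}
Let $\alpha$ be a contact form whose Reeb field $R$ is positively tangent to the binding and positively transverse to the pages of an open book. Suppose that $\ker\alpha$ is strongly symplectically fillable. If $\alpha'$ is a positive contact form with $\alpha'(R)>0$, then $\ker\alpha'$ is isotopic to $\ker\alpha$.
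\end{proposition}

\begin{proof}
We first show that $\ker\alpha'$ is strongly fillable, by an argument of Eliashberg \cite{E04}. After adding a piece of the symplectization and rescaling, we have a strong filling of $\ker\alpha$ whose symplectic form restricts to $d\alpha$ on $M$. For $T>0$, choose $h:[0,3T]\to[0,1]$ equal to $1$ on $[0,T]$ and to $0$ on $[2T,3T]$, with $|h'|\leq2/T$. On $[0,3T]\times M$ put $\omega=d(h(t)\alpha+t\alpha')$. Then
$$\tfrac12\,\omega\wedge\omega=dt\wedge(\alpha'+h'\alpha)\wedge(h\,d\alpha+t\,d\alpha').$$
For $t\leq T$ this is positive, since $\alpha'\wedge d\alpha=\alpha'(R)\,\alpha\wedge d\alpha>0$. For $t\geq T$ it equals $dt\wedge(t\,\alpha'\wedge d\alpha'+O(1))$, uniformly in $T\geq 1$, so it is positive when $T$ is large. The form $\omega$ restricts to $d\alpha$ at $t=0$ and equals $d(t\alpha')$ near $t=3T$. Gluing this collar to the filling gives a strong filling of $\ker\alpha'$. Hence $\ker\alpha'$ is tight, by the theorem of Eliashberg and Gromov, and has zero Giroux torsion, by Gay's theorem \cite{Ga06}.

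The forms $(1-s)\alpha+s\alpha'$, $s\in[0,1]$, are positive on $R$. Their kernels form a homotopy of oriented plane fields, all positively transverse to the binding $L$. The self-linking number of $L$ is obtained by trivializing the plane field over a page $\Sigma$, pushing $L$ off along the trivialization and intersecting with $\Sigma$. It is therefore constant along this homotopy, and equals $-\chi(\Sigma)$ for $\ker\alpha'$ as it does for $\ker\alpha$. Theorem \ref{EV} and Giroux's theorem finish the proof.
\end{proof}

\section{Plumbed manifolds and horizontal contact structures}\label{plumbed}

Let $\Gamma$ be a connected negative definite plumbing graph without loops; multiple edges are allowed. Each vertex $v$ has a genus $g_v$ and an Euler number $-b_v$. A sum over $w\sim v$ has one term for each edge issuing from $v$. A \emph{node} is a vertex of positive genus or of valency at least three.

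\subsection*{A. Contact forms directed by the fibres.}
We view $M=M(\Gamma)$ as a union of principal $\R/\Z$-bundles $N_v\to S_v$ and of collars $A_e=(\R/\Z)^2\times[0,1]$. The compact surface $S_v$ has genus $g_v$ and one boundary circle for each edge at $v$. We write $X_v$ for the vector field generating the action on $N_v$.

If $e$ joins $v$ to $w$, the coordinates $(x,y,t)$ of $A_e$ extend slightly beyond $A_e$. They are such that $N_v$ lies in $t\leq0$, $N_w$ lies in $t\geq1$,
$$X_v=\partial_x,\qquad X_w=\partial_y,\qquad dx\wedge dy\wedge dt>0 .$$
We use these formulas to extend $X_v$ and $X_w$ over $A_e$. Seen from $w$, the coordinates are $(y,x,1-t)$. The usual pieces $M_v$ of the plumbing are obtained by cutting $M$ along the tori $t=1/2$.

Orient $S_v$ so that the fibre followed by the base gives the orientation of $M$. The Euler number has the following meaning. If a connection form $\gamma$ on $N_v$ equals $dx+c_e(t)\,dy$ near the boundary torus of each edge $e$, then
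\begin{equation}\label{euler}
\int_{S_v}d\gamma=b_v-\sum_e c_e(0).
\end{equation}

If $v$ is not a node and has valency one or two, $N_v$ is a solid or a thickened torus. In that case we perform the plumbing equivariantly, so that the torus actions of the adjacent collars extend to one torus action on $N_v$.

Let $C_\Gamma$ be the following cone field. In the interior of $N_v$ it consists of the positive multiples of $X_v$. On $A_e$ it consists of the non-zero combinations of $X_v$ and $X_w$ with non-negative coefficients.

By Grauert's theorem \cite{Gr62}, $\Gamma$ is the dual graph of a good resolution of some germ $(\mathcal S,0)$. By \cite[Theorem 4.1 and Remark 4.2]{CNP06}, there is a function $f$ on this germ, with an isolated singularity, whose total transform has normal crossings and whose strict transform meets every exceptional curve. If $m_v>0$ is the order of $f$ along the curve $v$, the number of intersection points on that curve is
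$$n_v=b_vm_v-\sum_{w\sim v}m_w>0 .$$

\begin{proposition}\label{exists}
The set $\V(C_\Gamma)$ contains a form which is invariant under all the torus actions above, and which satisfies $\alpha(X_v)=m_v$ on a neighbourhood of $N_v$ for each $v$.
\end{proposition}

\begin{proof}
Near the collar of an edge from $v$ to $w$, put $\alpha=p(t)\,dx+q(t)\,dy$, where
$$p=m_v\ \text{ for } t\leq\tfrac13,\qquad p'>0\ \text{ for } t>\tfrac13,\qquad p(1)<m_v+\delta,$$
$$q=m_w\ \text{ for } t\geq\tfrac23,\qquad q'<0\ \text{ for } t<\tfrac23,\qquad q(0)<m_w+\delta .$$
For $\mu=dx\wedge dy\wedge dt$ we get $Z_\alpha=-q'\partial_x+p'\partial_y$. So $\alpha$ is directed by $C_\Gamma$ on the collars.

Near $\partial N_v$, the form $\alpha/m_v$ is a connection form with positive curvature. Extend it to a connection form $\gamma$ on $N_v$. By \eqref{euler}, the total curvature of $\gamma$ tends to $n_v/m_v$ as $\delta\to0$, so it is positive for small $\delta$. Adding the pull-back of a 1-form supported in the interior of $S_v$, we can make the curvature positive everywhere. Put $\alpha=m_v\gamma$ on $N_v$. Then $Z_\alpha$ is a positive multiple of $X_v$ there.

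Finally, if $N_v$ carries a torus action, average $\alpha$ over it. This changes nothing near $\partial N_v$, and it preserves the required conditions because they are convex.
\end{proof}

\begin{proposition}\label{milnor}
There is an open book in $M$ such that the Reeb field of every $\alpha\in\V(C_\Gamma)$ is positively tangent to its binding and positively transverse to its pages. Moreover, $\ker\alpha$ is Milnor fillable.
\end{proposition}

\begin{proof}
The maps $F:N_v\to\C$ satisfying $dF(X_v)=2\pi i\,m_vF$ are the sections of a complex line bundle over $S_v$. Near each collar put $F=e^{2\pi i(m_vx+m_wy)}$. This section is parallel for the connection $dx+(m_w/m_v)\,dy$. By \eqref{euler}, the degree of the line bundle relative to it is $n_v$. So it extends over $S_v$ with exactly $n_v$ zeros, all transverse and positive.

We obtain a map $F:M\to\C$, and $(F^{-1}(0),\arg F)$ is an open book. Its binding consists of $n_v$ positively oriented fibres in the interior of each $N_v$. Away from the binding, $d\arg F(X_v)=2\pi m_v>0$ wherever $X_v$ is defined. The first assertion now follows from Lemma \ref{convex}.

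This open book is horizontal in the sense of \cite[Definition 4.4]{CNP06}: its binding is a union of fibres, its pages are transverse to the fibres, and it is compatible with the orientations. We use three results of \cite{CNP06}. The Milnor open book of $f$ carries the contact boundary of $(\mathcal S,0)$ (Theorem 3.9). It is isomorphic to a horizontal open book with the same numbers $n_v$ (Example 4.5). Since all $n_v$ are positive, any two such open books are isomorphic (Proposition 4.6). By Giroux's theorem, $\ker\alpha$ is contactomorphic to the contact boundary of $(\mathcal S,0)$.
\end{proof}

\begin{proof}[{\bf B. Proof of Theorem \ref{horizontal}}]
The kernel of any element of $\V(C_\Gamma)$ is horizontal, so horizontal structures exist.

Let $\ker\alpha_1$ and $\ker\alpha_2$ be horizontal. On each torus $t=1/2$, the forms $\alpha_1$ and $\alpha_2$ are positive on both $\partial_x$ and $\partial_y$. By compactness, this remains true for $|t-1/2|\leq\eta$, for some $\eta>0$. Shrink the collars to these regions, enlarging the bundles $N_v$ accordingly and rescaling $t$. This does not change the pieces $M_v$ or their fibres, and now $\alpha_1$ and $\alpha_2$ are positive on $C_\Gamma$.

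Take $\alpha\in\V(C_\Gamma)$ for the new collars. By Proposition \ref{milnor}, $\ker\alpha$ is Milnor fillable, hence Stein fillable \cite{BO97}. Its Reeb field lies in $C_\Gamma$, so $\alpha_1$ and $\alpha_2$ are positive on it. By Proposition \ref{rigid}, both $\ker\alpha_1$ and $\ker\alpha_2$ are isotopic to $\ker\alpha$.
\end{proof}

\subsection*{C. Diffeomorphisms and conjugation.}
From now on $\Gamma$ is the graph of the minimal good resolution of a germ with boundary $M$.

We use the following theorem of Popescu-Pampu \cite[Section 9]{P07}, which refines Neumann's work \cite{N81}. \emph{The plumbing structure of $M$ given by the minimal normal crossings resolution is invariant, up to isotopy, under $\Diff^+(M)$.} Here the plumbing structure consists of the tori and of the unoriented fibrations of the pieces. The graph of that resolution may have loops, and $\Gamma$ is obtained from it by blowing up each loop once.

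\begin{lemma}\label{straight}
Suppose that $M\neq S^3$. Every element of $\Diff^+(M)$ is isotopic to a diffeomorphism $\psi$ for which there are a sign $\epsilon$ and an automorphism $\sigma$ of $\Gamma$ such that:

$\bullet$ $\psi(N_v)=N_{\sigma v}$ and $\psi_*X_v=\epsilon X_{\sigma v}$ for every vertex $v$;

$\bullet$ $\psi$ maps $A_e$ to $A_{\sigma e}$ by $(x,y,t)\mapsto(\epsilon x,\epsilon y,t)$, in the coordinates seen from corresponding ends of the edges.
\end{lemma}

\begin{proof}
We first work with the minimal normal crossings resolution, using the same description of $M$ by bundles and collars. By the theorem just quoted, we may assume that $\psi$ permutes the pieces $M_v$ and sends fibres to fibres.

On a torus $t=1/2$ it respects both rulings, so it has the form $(x,y)\mapsto(h_1(x),h_2(y))$. Since $\psi$ preserves the orientation of $M$, the maps $h_1$ and $h_2$ have the same degree. As the graph is connected, $\psi$ has the same degree $\epsilon$ on the fibres of all the pieces.

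Isotopies from $h_1$ and $h_2$ to $\epsilon\cdot\mathrm{id}$, cut off in the variable $t$, give an isotopy of $M$ which respects the fibrations on both sides of the torus. By uniqueness of collars, applied to the bases and to the bundles over them, we can then give $\psi$ the required form near the collars while keeping it fibre preserving. Linear interpolation of lifts retracts $\Diff^+(S^1)$ onto the rotations, and it commutes with composition by rotations on either side. Applying it in each fibre of each $N_v$, we obtain $\psi_*X_v=\epsilon X_{\sigma v}$.

Blowing up a loop divides its collar into two collars and a middle bundle with generator $\partial_x+\partial_y$. If this division is made in the same way in all such collars, symmetrically about $t=1/2$, then $\psi$ respects it.
\end{proof}

\begin{lemma}\label{conjugate}
A Milnor fillable contact structure $\xi$ on $M$ is isotopic to $\bar\xi$ if and only if $M$ is Du Val.
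\end{lemma}

\begin{proof}
Since $\Diff^+(M)$ acts transitively on $\Mil(M)$, it is enough to consider one $\xi$.

Suppose that $M$ is Du Val. Write $M=H\backslash S^3$, where $S^3$ is the group of unit quaternions and $H$ acts by left multiplication. For a unit imaginary quaternion $u$, right multiplication by $u$ is an $H$-invariant complex structure on $\R^4$. It defines a Milnor fillable structure $\xi_u$ on $M$, whose positive normal at $q$ is $qu$. We have $\xi_{-u}=\bar\xi_u$, and $u$ ranges over a 2-sphere. So $\xi_u$ is isotopic to its conjugate.

Conversely, let $W$ be a compact strictly pseudoconvex neighbourhood of the exceptional set in the minimal resolution, with contact boundary $\xi$. By Bogomolov and de Oliveira \cite{BO97}, its complex structure can be deformed to a Stein structure $J$ without changing $\xi$ up to isotopy. Then $-J$ is a Stein structure on the same oriented manifold, and it induces $\bar\xi$.

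Lisca and Mati\'c \cite{LM97} proved that two Stein structures on a compact 4-manifold which induce isotopic contact structures have the same first Chern class. So if $\xi$ is isotopic to $\bar\xi$, then $c_1(J)=-c_1(J)$. The canonical class of the minimal resolution then has degree zero on every exceptional curve $E$. Adjunction gives $2p_a(E)-2=E^2<0$, so $E$ is a smooth rational curve with $E^2=-2$. Hence the germ is smooth or a rational double point.
\end{proof}

\begin{proof}[{\bf D. Proof of Theorem \ref{isotopy}}]
If $M=S^3$, the group $\Diff^+(M)$ is connected by Cerf's theorem, and the statement follows from the transitivity of its action on $\Mil(M)$.

Otherwise take $\alpha\in\V(C_\Gamma)$ and put $\xi_0=\ker\alpha$. It is Milnor fillable by Proposition \ref{milnor}, so every element of $\Mil(M)$ is of the form $\phi_*\xi_0$ with $\phi\in\Diff^+(M)$. Replace $\phi$ by an isotopic $\psi$ as in Lemma \ref{straight}. Then $\psi_*C_\Gamma=\epsilon C_\Gamma$. By Lemma \ref{convex}, $\phi_*\xi_0$ is isotopic to $\xi_0$ if $\epsilon=1$, and to $\bar\xi_0$ if $\epsilon=-1$. Together with Lemma \ref{conjugate}, this proves the first paragraph of the theorem, and it shows that $\Diff_\xi(M)=\Diff_{\xi_0}(M)$.

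Suppose that $M$ is not Du Val. Then $\Diff^+(M)$ acts transitively on the two isotopy classes, so $\Diff_\xi(M)$ has index two. For its elements we must have $\epsilon=1$, so they preserve the oriented fibres after an isotopy. Conversely, a diffeomorphism preserving the pieces and their oriented fibres sends $\xi_0$ to a horizontal structure. By Theorem \ref{horizontal}, it belongs to $\Diff_\xi(M)$.
\end{proof}

\section{Construction of an invariant convex set of contact forms}\label{invariant}

Theorem \ref{families} (a) will be deduced from the next statement.

\begin{proposition}\label{group}
Let $M$ be Milnor fillable and not Du Val. There are a subgroup $G\subset\Diff^+(M)$ and a non-empty convex set $\V$ of contact forms with Milnor fillable kernels such that:

$\bullet$ the inclusion $G\to\Diff^+(M)$ is a weak homotopy equivalence;

$\bullet$ every $\phi\in G$ sends $\V$ to $\V$ or to $-\V$.
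\end{proposition}

The proof uses three known results on diffeomorphism groups.

\smallskip

\noindent (D1)\ If $M$ is a spherical space form other than $S^3$ and $\R P^3$, the inclusion $\Isom(M)\to\Diff(M)$ is a homotopy equivalence \cite{BK23}.

\noindent (D2)\ Let $M$ be Milnor fillable with infinite fundamental group. It is irreducible \cite{N81}, hence aspherical. The identity component $\Diff_0(M)$ is aspherical, and evaluation at a point maps its fundamental group isomorphically onto the centre of $\pi_1M$. For Haken manifolds this is due to Hatcher \cite{H76,H83} and Ivanov \cite{I76}, and moreover $\pi_0\Diff(M)=\Out(\pi_1M)$ by Waldhausen \cite{W68}. The remaining manifolds are Seifert fibred and are treated in \cite{MS13,BK24}.

\noindent (D3)\ Let $O$ be a compact oriented 2-orbifold with contractible universal cover $\tilde O$ and deck group $\Delta$. The group of diffeomorphisms of $\tilde O$ which commute with $\Delta$ and are the identity on $\partial\tilde O$ is weakly contractible. This is the orbifold form of the theorem of Earle, Eells and Schatz \cite{EE69,ES70}; for cone points see also \cite{MH75}. By uniqueness of collars, one may equally require the diffeomorphisms to agree with the identity to infinite order along $\partial\tilde O$.

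\smallskip

A connected graph without nodes is a chain or a cycle, and a chain gives a lens space. So the following three cases cover Proposition \ref{group}.

\subsection*{A. Finite fundamental group.}
In this case $M$ is the boundary of a quotient singularity. Thus $M=S^3/H$, where $H\subset U(2)$ acts freely on $S^3$, and $H\not\subset SU(2)$ by hypothesis. Let $\omega$ be the standard K\"ahler form of $\C^2$. Its contraction with the radial vector field gives the standard contact form $\alpha_0$ on $M$. Take $G=\Isom^+(M)$ and $\V=\{\alpha_0\}$. The first condition is (D1).

The self-dual 2-forms on $\R^4$ are the direct sum of the line $\R\omega$ and of a plane on which $U(2)$ acts through the determinant. Since the determinant is non-trivial on $H$, the only self-dual forms fixed by $H$ are the multiples of $\omega$. An element of $SO(4)$ normalizing $H$ therefore sends $\omega$ to $\pm\omega$, and $\alpha_0$ to $\pm\alpha_0$. This is the second condition.

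\subsection*{B. Cycles of rational curves.}
Here the germ is a cusp and $M$ is a torus bundle with hyperbolic monodromy. Lifted to the universal cover $\R^2\times\R$, the fields $X_v$ become constant vectors in $\R^2$. They lie in an open quadrant bounded by the eigenlines of the monodromy, and they turn from one side of it to the other as $t$ increases \cite[Section 2]{Hi73}.

Choose positively oriented coordinates $(x,y,t)$ in which this is the positive quadrant. After reparametrizing $t$, we have $M=\Lambda\backslash\R^3$, where $\Lambda$ is generated by a lattice $L$ of translations of $\R^2$ and by
$$g(z,t)=(\Phi z,\,t+\ell),\qquad \Phi=\mathrm{diag}(e^{-\ell},e^{\ell}),\quad \ell>0 .$$
The form $\beta=e^t\,dx+e^{-t}\,dy$ is a $\Lambda$-invariant positive contact form. It is positive on the quadrant, so its kernel is horizontal. By Theorem \ref{horizontal}, it is Milnor fillable.

Give $M$ the Sol metric $e^{2t}dx^2+e^{-2t}dy^2+dt^2$. Take $G=\Isom^+(M)$ and $\V=\{\beta\}$. The orientation preserving isometries of $\R^3$ are generated by the maps
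$$(e^{-s}x+a,\ e^{s}y+b,\ t+s),\qquad(-x,-y,t),\qquad(y,x,-t).$$
Each of them sends $\beta$ to $\pm\beta$.

The centre of $\Lambda$ is trivial. By (D2), it remains to check that the map $\Isom(M)\to\Out(\Lambda)$ is bijective. It is injective, because only the identity isometry commutes with $\Lambda$. An automorphism of $\Lambda$ preserves $L$, and acts on it by a matrix $B$ with $\det B=\pm1$ and $B\Phi B^{-1}=\Phi^{\pm1}$. Thus $B$ is diagonal or antidiagonal, and some map $(z,t)\mapsto(Bz,\pm t+t_0)$ is an isometry. Conjugation by this isometry agrees with the automorphism on $L$, and on $g$ up to a translation. As $1-\Phi^{\pm1}$ is invertible, composing the isometry with a suitable translation removes the difference. This proves surjectivity.

\subsection*{C. Graphs with nodes.}
Suppose now that $\Gamma$ has a node and that $\pi=\pi_1M$ is infinite. Remove from $M$ the interiors of the bundles $N_v$ attached to the nodes. Each remaining component carries a torus action. It is either a solid torus, which we call a \emph{leg}, or a thickened torus, which we call a \emph{bridge}. We write each bridge as $(\R/\Z)^2\times[0,1]$, with coordinates $(z,t)$ which differ from the collar coordinates, near its two ends, only by a linear change of $z$.

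Along a leg or a bridge we meet generators $X_0,X_1,\dots,X_{k+1}$ of circle subgroups of the torus. The field $X_0$ belongs to the initial node, and $X_1,\dots,X_k$ belong to the intermediate vertices. On a bridge, $X_{k+1}$ belongs to the final node. On a leg, it generates the subgroup which fixes the core. By \eqref{euler},
$$\det(X_i,X_{i+1})=1,\qquad X_{i-1}+X_{i+1}=b_iX_i .$$
So for $i<j$, $\det(X_i,X_j)$ is the determinant of the opposite of the intersection matrix of the vertices strictly between $i$ and $j$. Negative definiteness gives
\begin{equation}\label{dets}
\det(X_i,X_j)>0\qquad\text{for } 0\leq i<j\leq k+1 .
\end{equation}

In particular $X_0$ has no zero on a leg. The core of the leg is an exceptional orbit of $X_0$, of multiplicity $\det(X_0,X_{k+1})$. This number is at least $2$, because minimality forces $b_i\geq2$ on legs. For a node $v$, let $Y_v$ be the union of $N_v$ and of its legs. Then $X_v$ extends to a locally free circle action on $Y_v$, whose quotient is an orbifold $O_v$.

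Let $C$ be the cone field given by the positive multiples of $X_v$ in the interior of each $Y_v$, and by the non-zero non-negative combinations of $X_0$ and $X_{k+1}$ on each bridge. Put $\V=\V(C)$.

\begin{lemma}\label{coarse}
The set $\V$ is non-empty, and the kernels of its elements are Milnor fillable.
\end{lemma}

\begin{proof}
Take $\alpha$ as in Proposition \ref{exists}. On a bridge, or on a leg minus its core, use toric coordinates $(z,t)$ with $t$ increasing away from the initial node, and the corresponding volume form. Invariance of $\alpha$ gives $d(\alpha(X_j))=-\iota_{X_j}d\alpha$, that is,
$$\frac{d}{dt}\,\alpha(X_j)=\det(X_j,Z_\alpha).$$
By \eqref{dets}, $Z_\alpha$ lies in the cone spanned by $X_0$ and $X_{k+1}$. Hence $\alpha(X_0)$ is non-decreasing, and so it stays positive. On a bridge $\alpha(X_{k+1})$ is non-increasing and positive at the end, so it is positive too. Thus $\alpha$ is directed by $C$ on the bridges.

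On a leg of $v$, replace $\alpha$ by $m_v\,\alpha/\alpha(X_0)$. This changes neither the contact structure nor the form near the boundary of the leg. The new form is $X_0$-invariant and constant on $X_0$, so its Reeb field is $X_0/m_v$. We have obtained an element of $\V$ with the same kernel as $\alpha$. Proposition \ref{milnor} and Lemma \ref{convex} finish the proof.
\end{proof}

Let $G$ be the group of those $\phi\in\Diff^+(M)$ with the following two properties:

$\bullet$ $\phi$ permutes the pieces $Y_v$, and there is a sign $\epsilon$ such that it sends each field $X_v$ to $\epsilon$ times the field of the image piece;

$\bullet$ $\phi$ sends each bridge to a bridge by a map $(z,t)\mapsto(Bz+u(t),t)$ or $(z,t)\mapsto(Bz+u(t),1-t)$, with $B$ linear.

\noindent Such a $\phi$ sends $C$ to $\epsilon C$, hence $\V$ to $\epsilon\V$. It remains to compare $G$ with $\Diff^+(M)$.

\begin{lemma}\label{onto}
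Every element of $\Diff^+(M)$ is isotopic to an element of $G$.
\end{lemma}

\begin{proof}
Start from $\psi$ as in Lemma \ref{straight}. It has the required form on the bundles $N_v$ of the nodes. It permutes the bridges and the legs, and it is affine near their boundaries.

On a bridge, the linear parts at the two ends coincide, as one sees in homology. Every diffeomorphism of a thickened torus which is the identity near the boundary is isotopic, relative to the boundary, to a twist $(z,t)\mapsto(z+u(t),t)$ \cite{W68}. So $\psi$ can be given the required form on the bridges.

On a leg, the linear part sends meridians to meridians. The affine map therefore extends to a diffeomorphism of legs which conjugates the torus actions, and this extension sends $X_0$ to $\epsilon X_0$. It is isotopic to $\psi$ relative to the boundary, because the group of diffeomorphisms of a solid torus which fix the boundary is connected.
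\end{proof}

\begin{lemma}\label{lifts}
Let $\tilde K$ be the group of diffeomorphisms of the universal cover $\tilde M$ which commute with $\pi$ and cover elements of $G$. Then $\tilde K$ is weakly contractible.
\end{lemma}

\begin{proof}
\emph{Step 1: the elements of $\tilde K$ preserve every lifted piece.} The orbifold $O_v$ has positive genus, or else its boundary circles and cone points number at least three in all. So the boundary tori of $Y_v$ are incompressible, and none of them carries the whole of $\pi_1Y_v$. If $Y_v=M$, then $O_v$ is neither spherical nor bad, because $\pi$ is infinite and the Euler number is non-zero. In all cases $\pi_1Y_v$ injects into $\pi$, the fibre has infinite order, and the universal cover $\tilde O_v$ is contractible.

The lifts of the pieces $Y_v$ and of the bridges are the vertices and edges of the Bass--Serre tree. Edge groups are proper subgroups of vertex groups, so the stabilizer of a vertex fixes no other vertex. An element $\tilde\phi\in\tilde K$ acts on the tree and commutes with $\pi$, so it sends each vertex to a vertex with the same stabilizer. Hence it fixes all vertices and all edges.

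On a lift $\tilde Y_v$ of $Y_v$, the time-one map of $X_v$ is a deck transformation of infinite order. Since $\tilde\phi$ commutes with it, $\epsilon=1$. On a lifted bridge $\R^2\times[0,1]$, the map $\tilde\phi$ commutes with $\Z^2$, so it has the form $(z,t)\mapsto(z+u(t),t)$.

\emph{Step 2: removing the bridges.} Choose one lift of each bridge. Recording the functions $u$ gives a homomorphism from $\tilde K$ to a product of copies of the vector space $C^\infty([0,1],\R^2)$. It has a continuous section. Indeed, extend $u$ by a continuous linear operator to a function with compact support in a slightly larger interval. Then use the torus action near the bridge, which commutes with the fields $X_v$, and extend equivariantly to $\tilde M$.

So $\tilde K$ is homotopy equivalent to the kernel of this homomorphism. That kernel is the product, over the nodes, of the groups $\tilde K_v$ of diffeomorphisms of $\tilde Y_v$ which commute with $\pi_1Y_v$ and with the flow of $X_v$, and which agree with the identity to infinite order along the boundary.

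\emph{Step 3: passing to the base.} The flow makes $\tilde Y_v$ a principal $\R$-bundle over $\tilde O_v$. Write $\tilde Y_v=\tilde O_v\times\R$, so that $g\in\pi_1Y_v$ acts by
$$g(p,r)=(gp,\ r+c_g(p)).$$
Let $\Delta$ be the deck group of $\tilde O_v$; it is the quotient of $\pi_1Y_v$ by the class of the fibre. Let $D$ be the group of diffeomorphisms of $\tilde O_v$ which commute with $\Delta$ and agree with the identity to infinite order along the boundary. The elements of $\tilde K_v$ are the maps $(p,r)\mapsto(\psi(p),r+h(p))$, where $\psi\in D$, the function $h$ vanishes to infinite order along the boundary, and
\begin{equation}\label{cocycle}
h\circ g-h=d_g\quad\text{for all } g,\qquad\text{with}\quad d_g:=c_g\circ\psi-c_g .
\end{equation}
The function $d_g$ depends only on the image of $g$ in $\Delta$. It vanishes to infinite order along the boundary, and $d_{gg'}=d_g\circ g'+d_{g'}$. Choose a compactly supported function $\rho$ on $\tilde O_v$ with $\sum_{g\in\Delta}\rho\circ g=1$. Then
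$$h=-\sum_{g\in\Delta}(\rho\circ g)\,d_g$$
solves \eqref{cocycle} and depends continuously on $\psi$. The other solutions differ from it by $\Delta$-invariant functions. Hence $\tilde K_v$ is homeomorphic to the product of $D$ and a vector space, and it is weakly contractible by (D3).
\end{proof}

Let $K$ be the image of $\tilde K$ in $G$. It consists of the elements of $G$ which induce the trivial outer automorphism of $\pi$, so it contains $G\cap\Diff_0(M)$. The map $\tilde K\to K$ is a covering whose group is the centre of $\pi$. By Lemma \ref{lifts}, $K$ is connected, and therefore $K=G\cap\Diff_0(M)$. By the same lemma $K$ is aspherical, and evaluation at a point identifies $\pi_1K$ with the centre of $\pi$. So $K\to\Diff_0(M)$ is a weak equivalence by (D2). In view of Lemma \ref{onto}, so is $G\to\Diff^+(M)$. This completes the proof of Proposition \ref{group}. \hfill\qed

\begin{proof}[{\bf D. Proof of Theorem \ref{families}}]
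(a) Take $G$ and $\V$ from Proposition \ref{group}. By Theorem \ref{isotopy}, after possibly replacing $\V$ by $-\V$, the kernels of the elements of $\V$ are isotopic to $\xi$, while those of $-\V$ are not. Write $\phi_*\V=\epsilon(\phi)\V$ for $\phi\in G$. Then $\epsilon$ is a continuous character with kernel $G\cap\Diff_\xi(M)$, and $G$ acts on $\V$ by $\phi\cdot\alpha=\epsilon(\phi)\,\phi_*\alpha$.

Since $G\to\Diff^+(M)$ is a weak equivalence, the structure group of the given bundle reduces to $G$. The associated bundle with fibre $\V$ has a section, because $\V$ is convex. This section gives a contact form on each fibre, well defined up to sign. The kernels of these forms are the required family. If the structure group is $\Diff_\xi(M)$, it reduces in the same way to $\ker\epsilon$, and the sign ambiguity disappears.

Let $\mathcal C_\xi$ be the isotopy class of $\xi$. By Gray's theorem with parameters, the orbit map $\Diff_\xi(M)\to\mathcal C_\xi$ is a fibration with fibre $\Cont(M,\xi)$. So the bundle with fibre $\mathcal C_\xi$ associated with the universal bundle over $B\Diff_\xi(M)$ is a model for $B\Cont(M,\xi)$. We have just shown that it has a section. Taking homotopy groups gives the split surjections.

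(b) We use the notation of the proof of Lemma \ref{conjugate}. For $g\in S^3$, right multiplication by $g$ is a diffeomorphism $R_g$ of $M=H\backslash S^3$, and $(R_g)_*\xi_u=\xi_{g^{-1}ug}$. Taking the positive unit normal at the base point of $M$ defines a continuous map $\nu:\Mil(M)\to S^2$ with $\nu(\xi_u)=u$. The map
$$S^3\longrightarrow\Mil(M),\qquad g\longmapsto(R_g)_*\xi_i$$
is not null-homotopic, because its composite with $\nu$ is the Hopf map $g\mapsto g^{-1}ig$.

Consider the bundle over $S^4$ with clutching function $g\mapsto R_g$, and suppose that it carries a family as in (a). Since $S^4$ is simply connected, the family can be oriented. It then gives two maps $\eta_\pm$ from the hemispheres to $\Mil(M)$, with $\eta_+(g)=(R_g)_*\eta_-(g)$ on the equator. The space $\Mil(M)$ is path connected by Theorem \ref{isotopy}, so on the equator $\eta_-$ is homotopic to the constant $\xi_i$. Hence $g\mapsto(R_g)_*\xi_i$ is homotopic to the restriction of $\eta_+$ to the equator, which is null-homotopic. This is a contradiction.
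\end{proof}

\section{Concluding remarks}\label{final}

Theorem \ref{isotopy} computes $\pi_0\Mil(M)$ for every $M$. The strongest possible uniqueness statement would determine the whole homotopy type of this space, and we have not obtained it.

\smallskip

\textbf{Question 1} Is $\Mil(M)$ weakly equivalent to a pair of points when $M$ is not Du Val, and to $S^2$ when it is?

\smallskip

For $M=S^3$ the answer is yes, by the theorem of Eliashberg and Mishachev \cite{EM21}. For every Du Val manifold, the map $\nu$ above shows that the sphere $\{\xi_u\}$ is a retract of $\Mil(M)$. For the other manifolds, the question is whether $\Cont(M,\xi)\to\Diff_\xi(M)$ is a weak equivalence. Theorem \ref{families} shows that this map is split surjective on all homotopy groups. Injectivity remains to be proved, already on $\pi_0$.

The isotopies given by Theorem \ref{horizontal} come from Theorem \ref{EV}, and nothing forces them to stay horizontal. This leaves a second question.

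\smallskip

\textbf{Question 2} Is the space of horizontal contact structures on a negative definite plumbed manifold contractible, or at least connected?

\end{document}
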